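\documentclass{article}

\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\indic}[1]{\mathbf{1}_{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Lookback Prophet Inequalities\\ for Matroids and Gross Substitutes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a lookback prophet inequality, a rejected offer can be recalled later for a fraction $\gamma$ of its value. For a single item in adversarial order, Benomar, Baudry and Perchet showed that the optimal competitive ratio is $1/(2-\gamma)$. We prove that the same ratio is achieved under every matroid constraint, and more generally for every gross substitutes objective, even when the offers made at the same step are correlated. The case $\gamma=0$ contains the matroid prophet inequality of Kleinberg and Weinberg. Conversely, for each $\gamma\in(0,1)$, matroids are the only downward-closed constraints that satisfy the inequality. We deduce the exact trade-off between the value that can be committed online and the value that remains attainable afterwards. Finally, for a single item in the random order and IID models, we show that the optimal ratio is $\gamma+(\frac12+o(1))(1-\gamma)^2\log^2(1-\gamma)$ as $\gamma\to1$, and that general decay functions do not reduce to linear ones. This answers a question of Benomar, Baudry and Perchet.
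\end{abstract}

\section{Introduction}

Prophet inequalities measure what is lost by deciding before all the information is available. If independent values are revealed one at a time and only one can be kept, an online algorithm can secure half of the expected maximum, and no more \cite{KS77}. Two extensions of this result concern us. Kleinberg and Weinberg \cite{KW12} showed that the ratio remains $1/2$ when the algorithm selects an independent set of a matroid. Benomar, Baudry and Perchet \cite{BBP24} kept a single item, but allowed a rejected value to be recalled for a fraction $\gamma$ of its worth, and showed that the ratio rises to $1/(2-\gamma)$.

Many selection processes have both features. An employer filling several positions can hire some candidates on the spot, and return to the others at the end of the season on less favorable terms. A producer with increasing marginal costs can confirm some orders immediately, and serve a backlog later at a discount. In such problems, an early commitment has two costs. It uses capacity that future offers might need, and it restricts which rejected offers can be recalled. With one item, the algorithm either accepts or recalls. With several, it does both in the same run, and the two decisions depend on the same random values. We show that this interaction has no cost in the worst case exactly when the constraint is a matroid.

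\subsection{Formal problem and notation}

Let $E$ be a finite set of elements. An \emph{offer vector} is a vector $x\in[-\infty,\infty)^E$, where $x_e=-\infty$ means that $e$ is not offered. We write $x(S)=\sum_{e\in S}x_e$, denote by $\vee$ and $\wedge$ the coordinatewise maximum and minimum, and by $\bot$ the vector with no offers. Throughout the paper, $\gamma\in[0,1]$ and $\delta=1-\gamma$.

\begin{definition}[Objectives]\label{def:objective}
An objective is a function $\omega:2^E\to\R\cup\{-\infty\}$ with $\omega(\emptyset)=0$ whose feasible sets, those with $\omega(A)>-\infty$, form a downward-closed family. Let
\[
\OPT(x)=\max_{B\subseteq E}\{\omega(B)+x(B)\}\;.
\]
The objective is \emph{gross substitutes} if $\OPT(x\vee y)+\OPT(x\wedge y)\le\OPT(x)+\OPT(y)$ for all $x,y\in\R^E$.
\end{definition}

This is a standard equivalent form of the gross substitutes condition of Kelso and Crawford \cite{KC82}, also known as $\mathrm{M}^\natural$-concavity \cite{AM02,FY03,Mur03}. Our proofs use only Definition~\ref{def:objective}.

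A \emph{constraint} is a non-empty downward-closed family $\F\subseteq 2^E$. We identify it with the objective equal to $0$ on $\F$ and to $-\infty$ elsewhere. A matroid with rank function $\mathrm{rk}$ is gross substitutes, because $\OPT(x)=\int_0^\infty \mathrm{rk}(\{e:x_e>y\})\,dy$ and $\mathrm{rk}$ is submodular. Other standard examples \cite{Mur03} are convex production costs, $\omega(A)=-c(|A|)$, and assignment objectives, where $\omega(A)$ is the largest weight of a matching of all of $A$ into a fixed set of positions.

\paragraph{The $\gamma$-prophet inequality.}
An instance is a sequence $X_1,\ldots,X_n$ of independent random offer vectors, with known distributions and integrable positive parts. The coordinates of one vector may be arbitrarily correlated, and an element may be offered at several steps. Let $X^*=X_1\vee\cdots\vee X_n$.

A set $S$ is \emph{admissible} for $A$ if $S\cap A=\emptyset$ and $A\cup S$ is feasible. In that case we write $\omega(S\mid A)=\omega(A\cup S)-\omega(A)$. An algorithm starts with $A_0=\emptyset$. At step $t$, it observes $X_t$, irrevocably accepts a set $S_t$ of currently offered elements that is admissible for $A_{t-1}$, and sets $A_t=A_{t-1}\cup S_t$. After the last step, it can complete $A_n$ with rejected offers, and it receives a fraction $\gamma$ of the value they add. With the \emph{residual value}
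\[
\Phi(A,x)=\max_{T\text{ admissible for }A}\{\omega(T\mid A)+x(T)\}\ \ge 0\;,
\]
its reward is
\begin{equation}\label{eq:reward}
\ALG^\gamma=\omega(A_n)+\sum_{t=1}^nX_t(S_t)+\gamma\,\Phi(A_n,X^*)\;.
\end{equation}

\paragraph{The $\D$-prophet inequality.}
Following \cite{BBP24}, decay functions $\D=(D_j)_{j\ge1}$ are non-negative, non-decreasing functions on $[0,\infty)$ with $x\ge D_1(x)\ge D_2(x)\ge\cdots$. Under a constraint, the $\D$-prophet inequality allows an offer of value $x\geq 0$ made at step $s$ to be taken at any later step $t\le n+1$, for a reward of $D_{t-s}(x)$. We set $\gamma_\D=\inf_{x>0}\inf_{j\ge1}D_j(x)/x$. If $D_j(x)=\gamma x$ for all $j$, then all recalls can be postponed to the end, and we recover \eqref{eq:reward}. The model of \cite{BBP24} is the case $|E|=1$.

\paragraph{Competitive ratio.}
For a given objective, an algorithm is $\alpha$-competitive if its expected reward is at least $\alpha\,\E[\OPT(X^*)]$ on every instance. The order of the steps is part of the instance, hence adversarial, except in Section~\ref{sec:orders}.

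\subsection{Contributions}

For a matroid, a ratio of $\max\{\gamma,1/2\}$ is obtained by either waiting until the end or running the algorithm of \cite{KW12}. We know of no better earlier bound. Our main result, Theorem~\ref{thm:main}, gives the ratio $1/(2-\gamma)$ for every gross substitutes objective. The algorithm is deterministic, and it only needs the distribution of $X^*$, so it is oblivious to the order. It follows that the optimal ratio is exactly $1/(2-\gamma_\D)$ for every matroid of positive rank and all decay functions (Corollary~\ref{cor:decay}).

The theorem also says something new about the classical problem. For every $\theta\in(0,1/2]$, one can commit online to a fraction $2\theta(1-\theta)$ of the optimum, in such a way that the committed set extends to a solution worth a fraction $1-\theta^2$ of the optimum. This curve is optimal (Corollary~\ref{cor:frontier}).

We then show that the inequality characterizes matroids: for each $\gamma\in(0,1)$, it fails for every other constraint (Theorem~\ref{thm:converse}). For bipartite matchings and $\gamma\ge4/5$, no algorithm improves on the trivial ratio $\gamma$ (Proposition~\ref{prop:matching}).

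Finally, we return to a single item. It was asked in \cite{BBP24} whether upper bounds for linear decay extend to all decay functions with the same $\gamma_\D$ in the random order and IID models. The answer is negative in both. We determine the optimal ratio for linear decay asymptotically as $\gamma\to1$ (Theorem~\ref{thm:asymptotic}), and we give a decay function with the same parameter and a strictly larger ratio (Theorem~\ref{thm:nonlinear}).

\subsection{Related work}

\paragraph{Combinatorial prophet inequalities.}
The matroid prophet inequality \cite{KW12} was extended to polymatroids by D\"utting and Kleinberg \cite{DK15}, and its proof was developed into the theory of balanced prices \cite{DFKL20}. Recent work obtains the ratio $1/2$ by linear programming \cite{BPV26}, with almost non-adaptive rules \cite{KP26}, and from a single sample \cite{ABH26}. None of these works allows recall. We take three ideas from \cite{KW12}: pricing a set by the loss it causes to a sampled optimum, splitting the reward into prices and surplus, and bounding the surplus by a ghost sample evaluated at the final state. Charging a decision for the loss it causes to the hindsight optimum also underlies the compensated coupling of Vera and Banerjee \cite{VB21}.

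\paragraph{Revisiting past decisions.}
Uncertain recall has long been studied in the secretary problem \cite{Yan74,Pet81}. The lookback prophet inequality, the parameter $\gamma_\D$, and the upper bound $1/(2-\gamma_\D)$ are due to \cite{BBP24}, which is the closest work to ours. The opposite form of recourse, where an accepted item can be canceled for a fee, was solved for a single item by Ekbatani, Niazadeh, Nuti and Vondr\'ak \cite{ENNV24}.

\paragraph{Random order and IID models.}
Without recall, the optimal ratio is $\approx0.745$ in the IID model \cite{HK82,CFHOV21}, and it was recently shown to be $\approx0.7226$ in random order \cite{Sin26}. With recall, the random order bounds of \cite{BBP24} behave as $\gamma+\Theta(\delta^2)$ from below and $\gamma+\Theta(\delta^{3/2})$ from above when $\delta\to0$. Our algorithm in this setting accepts records above a time-dependent threshold, a form of rule that goes back to Gilbert and Mosteller \cite{GM66}.

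\section{From a single item to gross substitutes}\label{sec:main}

For $S$ admissible for $A$, define the \emph{damage} of $S$ under the offers $x$ by
\[
d(S\mid A,x)=\Phi(A,x)-\Phi(A\cup S,x)-\omega(S\mid A)\;.
\]
It is the amount that $S$ must pay to compensate a prophet who holds $A$, faces the offers $x$, and is forced to give the elements of $S$ away. For a matroid, it is the decrease of the optimum when $S$ is contracted.

Let $Y$ be an independent copy of $X^*$, and let $\beta=\delta^2/(1+\delta)$. Given the vector $z$ of the best offers observed so far, we use the price
\begin{equation}\label{eq:price}
p(S\mid A,z)=(\delta-\beta)\,d(S\mid A,\bot)+\beta\,\E_Y[d(S\mid A,Y)]+\gamma\,\E_Y[d(S\mid A,z\vee Y)]\;.
\end{equation}
The three weights are non-negative and sum to $1$. The first term is a share of the marginal cost $-\omega(S\mid A)$, and it vanishes for a matroid. The second protects future acceptances, and the third protects the final recall.

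\paragraph{The algorithm $\A_\gamma$.}
Let $Z_0=\bot$ and $Z_t=X_1\vee\cdots\vee X_t$. For $\gamma<1$, the algorithm accepts at step $t$ a set
\[
S_t\in\operatorname*{arg\,max}_{S\text{ admissible for }A_{t-1}}\big\{X_t(S)-p(S\mid A_{t-1},Z_t)\big\}\;,
\]
with ties broken by a fixed rule. For $\gamma=1$, it accepts nothing and waits until the end.

\begin{theorem}\label{thm:main}
For every gross substitutes objective, every $\gamma\in[0,1]$ and every instance, the reward of $\A_\gamma$ satisfies
\[
\E[\ALG^\gamma]\ \ge\ \frac{1}{2-\gamma}\,\E[\OPT(X^*)]\;.
\]
\end{theorem}

For a matroid and $\gamma=0$, the price \eqref{eq:price} is that of \cite{KW12}. Combining the theorem with the single-item upper bound of \cite{BBP24} solves the $\D$-prophet inequality on each matroid.

\begin{corollary}\label{cor:decay}
For every matroid of positive rank and all decay functions $\D$, the optimal competitive ratio in the $\D$-prophet inequality is $1/(2-\gamma_\D)$.
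\end{corollary}

The second implication does not involve any decay. Define the \emph{committed value} $V=\omega(A_n)+\sum_tX_t(S_t)$ of an algorithm, and its \emph{completed value} $W=V+\Phi(A_n,X^*)$, which is the value of the best solution in hindsight that honors all its commitments.

\begin{corollary}\label{cor:frontier}
Let $\omega$ be gross substitutes and $\theta\in(0,1/2]$. For every instance and every $\eps>0$, some randomized algorithm satisfies both
\[
\E[V]\ge\big(2\theta(1-\theta)-\eps\big)\,\E[\OPT(X^*)]
\quad\text{and}\quad
\E[W]\ge\big(1-\theta^2-\eps\big)\,\E[\OPT(X^*)]\;.
\]
Neither constant can be increased while keeping the other, even for a single item.
\end{corollary}

Thus, giving up a small fraction $\lambda$ of the final value allows a fraction of about $2\sqrt\lambda$ to be committed immediately. At the other end of the curve, the optimal online ratio $1/2$ can be approached while keeping a completion worth $3/4$ of the optimum.

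\subsection{Sketch of the proof of Theorem \ref{thm:main}}

Let $U$ be the total surplus of the accepted sets over their prices, and let $r=\E[\Phi(A_n,Y)]$ be the value that the final set leaves to a fresh sample. Summing the prices gives
\[
\E[\ALG^\gamma]\ge(\gamma+\beta)\,\E[\OPT(X^*)]+\E[U]-\beta r\;.
\]
Since $\gamma+\beta=1/(2-\gamma)$, we must show that $\E[U]\ge\beta r$. The argument of \cite{KW12} meets two obstacles here. When $\gamma$ is large, the prices are so high that the optimum of one ghost sample need not afford them. Moreover, they depend on the real rejected offers, which are correlated with $A_n$.

For the first obstacle, we let $k$ ghost samples compete for the capacity left by $A_n$. The winners are then valuable enough to pay, at the cost of dividing their surplus by $k$. For the second, we enter the real offers in the same competition. A real offer that wins is one that the algorithm could have accepted and declined. Its surplus is therefore non-positive, and it can be counted for free. If $m_k$ is the expected value of the winning set, we obtain
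\[
k\,\E[U]\ge m_k-\gamma\,m_{k+1}-\beta r\;.
\]
The sequence $(m_k)$ is concave whatever the correlation between $A_n$ and the real offers, and $m_1\ge r$. Interpolating at $k=1/\delta$ gives exactly $\E[U]\ge\beta r$. The full proof is in Appendix~\ref{appx:main}.

\section{Beyond matroids}\label{sec:converse}

The smallest constraint that is not a matroid is the family $\G$ on $\{a,b,c\}$ with maximal sets $\{a\}$ and $\{b,c\}$. It describes the matchings of a path with three edges.

\begin{proposition}\label{prop:gadget}
For the constraint $\G$ and every $\gamma<1$, the competitive ratio of any algorithm is at most $\frac{4}{(3-\gamma)^2}$, which is strictly less than $\frac1{2-\gamma}$.
\end{proposition}

For $\gamma=0$, this is the constant $4/9$ obtained by Gravin and Wang \cite{GW19} for bipartite matchings. Every constraint that is not a matroid contains $\G$ as a minor. When $\gamma>0$, large offers force the elements to be contracted into the final solution, because the algorithm wants to recall them even if it rejected them. This turns the example into a characterization.

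\begin{theorem}\label{thm:converse}
Fix $\gamma\in(0,1)$. A constraint $\F$ admits a $\frac1{2-\gamma}$-competitive algorithm in the $\gamma$-prophet inequality if and only if $\F$ is a matroid.
\end{theorem}

The hard instances have at most one offer per step, so they do not rely on correlations. They do rely on repeated offers, with at most two per element. For larger constraints, the gain over waiting can disappear entirely, already for the intersection of two matroids.

\begin{proposition}\label{prop:matching}
If $\gamma\ge4/5$, the best competitive ratio that holds for the matchings of every bipartite graph is $\gamma$.
\end{proposition}

This last construction uses several correlated offers per step. The three results are proved in Appendix~\ref{appx:converse}.

\section{The random order and IID models}\label{sec:orders}

We now consider a single item, so that $X_1,\ldots,X_n$ are independent non-negative real values. They are observed in a uniformly random order in the random order model, and they share the same distribution in the IID model. A guarantee in the first model holds in the second, and an upper bound in the second holds in the first.

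\subsection{Linear decay}

In adversarial order, the optimal ratio is $\gamma+(1+o(1))\delta^2$ as $\delta\to0$. Randomizing the order multiplies the gain over $\gamma$ by a squared logarithm.

\begin{theorem}\label{thm:asymptotic}
In both the random order and the IID models, the optimal competitive ratio in the single-item $\gamma$-prophet inequality is
\[
\gamma+\Big(\frac12+o(1)\Big)\,\delta^2\log^2\frac1\delta\qquad\text{as }\delta\to0\;.
\]
\end{theorem}

When a fraction $s$ of the time remains, the algorithm accepts a record if the maximum exceeds it with probability less than about $\delta\log(1/s)/s$. The hard instance has a continuum of values, so the reduction of \cite{BBP24}, which covers instances supported on a set $\{0,a,b\}$, does not apply to it.

\subsection{General decay functions}

The next theorem shows that no other argument can extend this upper bound to all decay functions.

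\begin{theorem}\label{thm:nonlinear}
Let $\gamma\in(0,1)$, and let all the functions of $\D$ be equal to
\[
D(x)=\begin{cases}\min\{x,\gamma\}&\text{if }x\le1,\\ x&\text{if }x>1.\end{cases}
\]
Then $\gamma_\D=\gamma$, and some algorithm has a competitive ratio of at least $\gamma+\frac14\delta^{3/2}$ in the random order and IID models. In particular, for $\gamma$ close enough to $1$, the optimal ratio in each model is strictly larger for $\D$ than for the linear decay $x\mapsto\gamma x$.
\end{theorem}

The parameter $\gamma_\D$ therefore determines the optimal ratio in adversarial order, on every matroid, but not in the other two models. The theorem also shows that the order $\delta^{3/2}$ of the random order upper bound in \cite{BBP24} is the best possible for a bound that depends only on $\gamma_\D$. Both theorems are proved in Appendix~\ref{appx:orders}.

\section{Conclusion}

We proved that the optimal single-item lookback ratio $1/(2-\gamma)$ holds for all gross substitutes objectives, and that among constraints it holds for matroids only. This determines how much value can be committed online for each level of loss in hindsight. For a single item, we also found the asymptotic benefit of a random order, and showed that the shape of the decay functions matters in that model.

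\subsection*{Limitations and future work}

\paragraph{Other orders.}
Theorem~\ref{thm:asymptotic} is asymptotic, and it concerns one item. We do not determine the random order ratio at a fixed $\gamma\in(0,1)$, nor whether the logarithmic gain persists on all matroids.

\paragraph{Computation.}
The algorithm $\A_\gamma$ uses exact expectations, and it maximizes over the subsets of the elements offered at a step. With one offer per step, this is a single comparison. We make no claim about its running time when many elements are offered together.

\paragraph{Cancellations.}
It would be interesting to know whether the optimal single-item ratio with cancellation costs \cite{ENNV24} also extends to every matroid. Our proof uses the fact that the accepted set only grows.

\newpage
\appendix

\section{From a single item to gross substitutes}\label{appx:main}

In this appendix, $\omega$ is gross substitutes. We have $0\le\Phi(A,x)\le c+\sum_e(x_e)_+$ for a constant $c$ that depends only on $\omega$, so all the expectations below are finite. We write $R(A)=\E_Y[\Phi(A,Y)]$, and note that $R(\emptyset)=\E[\OPT(X^*)]$ and $\Phi(A,\bot)=0$.

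The damage $d(S\mid A,x)$ is the decrease of $\omega(\cdot)+\Phi(\cdot,x)$ from $A$ to $A\cup S$. Hence, for disjoint $S,T$ whose union is admissible for $A$,
\begin{equation}\label{eq:chain}
d(S\cup T\mid A,x)=d(S\mid A,x)+d(T\mid A\cup S,x)\;.
\end{equation}

\subsection{Auxiliary lemma}

\begin{lemma}\label{lem:damage}
Let $A\subseteq A'$ be feasible sets, and let $x\le x'$ and $z$ be offer vectors.
\begin{enumerate}[label=(\roman*)]
\item $\Phi(A,x'\vee z)-\Phi(A,x')\le\Phi(A,x\vee z)-\Phi(A,x)$.
\item If $S$ is admissible for $A'$, then $d(S\mid A,x)\le d(S\mid A',x')$.
\item If $T$ is admissible for $A$ and is the disjoint union of $T_1,\ldots,T_q$, then
\[
\sum_{i=1}^qd(T_i\mid A,x)\le\Phi(A,x)-\omega(T\mid A)\;.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\OPT$ is non-decreasing, and its submodularity extends to all offer vectors by letting coordinates tend to $-\infty$. For $y\le y'$, apply it to $y\vee z$ and $y'$. Their maximum is $y'\vee z$ and their minimum is at least $y$, hence
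\begin{equation}\label{eq:dr}
\OPT(y'\vee z)-\OPT(y')\le\OPT(y\vee z)-\OPT(y)\;.
\end{equation}
Let $\ell_A$ be the vector equal to $\ell$ on $A$ and to $-\infty$ elsewhere. For a feasible $A$, a fixed $x$ and $\ell$ large enough, every optimal set for $x\vee\ell_A$ contains $A$, so
\begin{equation}\label{eq:force}
\OPT(x\vee\ell_A)=\ell|A|+\omega(A)+\Phi(A,x)\;.
\end{equation}
Taking $y=x\vee\ell_A$ and $y'=x'\vee\ell_A$ in \eqref{eq:dr} gives (i). Next, for large $\ell$, Equation~\eqref{eq:force} gives
\[
d(S\mid A,x)=\ell|S|-\big(\OPT(x\vee\ell_A\vee\ell_S)-\OPT(x\vee\ell_A)\big)\;,
\]
and similarly for $(A',x')$. Taking $y=x\vee\ell_A$, $y'=x'\vee\ell_{A'}$ and $z=\ell_S$ in \eqref{eq:dr} gives (ii). Finally, by (ii) and \eqref{eq:chain},
\[
\sum_id(T_i\mid A,x)\le\sum_id(T_i\mid A\cup T_1\cup\cdots\cup T_{i-1},x)=d(T\mid A,x)\;,
\]
and (iii) follows from $\Phi(A\cup T,x)\ge0$.
\end{proof}

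The price \eqref{eq:price} is an average of damages. It therefore satisfies the identity \eqref{eq:chain}, and it is non-decreasing in $(A,z)$ in the sense of (ii). In the setting of (iii), it satisfies
\begin{equation}\label{eq:price-sum}
\sum_{i=1}^qp(T_i\mid A,z)\le\beta R(A)+\gamma\,\E_Y[\Phi(A,z\vee Y)]-\omega(T\mid A)\;.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}

The case $\gamma=1$ is immediate, so assume that $\delta>0$. The sets $S_t$ and $A_t$ are those of $\A_\gamma$. Define
\[
u(A,z,x)=\max_{S\text{ admissible for }A}\{x(S)-p(S\mid A,z\vee x)\}\ \ge0\;,
\qquad
U=\sum_{t=1}^nu(A_{t-1},Z_{t-1},X_t)\;,
\]
and $r=\E[R(A_n)]$. We first sum the prices paid by the accepted sets.

\begin{lemma}\label{lem:prices}
$\E[\ALG^\gamma]\ge(\gamma+\beta)\,\E[\OPT(X^*)]+\E[U]-\beta r$.
\end{lemma}

\begin{proof}
By definition of the algorithm, $\sum_tX_t(S_t)=U+\sum_tp(S_t\mid A_{t-1},Z_t)$.

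Given $X_1,\ldots,X_t$, the vector $X_{t+1}\vee\cdots\vee X_n$ has its original distribution, and it can be coupled to be at most $Y$. By Lemma~\ref{lem:damage}(ii),
\[
\E_Y[d(S_t\mid A_{t-1},Z_t\vee Y)]\ge\E[d(S_t\mid A_{t-1},X^*)\mid X_1,\ldots,X_t]\;.
\]
Moreover, for every offer vector $x$, the damages telescope:
\[
\sum_{t=1}^nd(S_t\mid A_{t-1},x)=\OPT(x)-\omega(A_n)-\Phi(A_n,x)\;.
\]
We apply this with $x=\bot$, $x=Y$ and $x=X^*$. Since $\OPT(\bot)=0$ and the weights in \eqref{eq:price} sum to $1$, we obtain
\[
\E\Big[\sum_tp(S_t\mid A_{t-1},Z_t)\Big]\ge(\beta+\gamma)\,\E[\OPT(X^*)]-\E[\omega(A_n)]-\beta r-\gamma\,\E[\Phi(A_n,X^*)]\;.
\]
Substituting into \eqref{eq:reward} concludes the proof.
\end{proof}

For $j\ge1$, let $(Y^j_1,\ldots,Y^j_n)$ be copies of $(X_1,\ldots,X_n)$, independent of each other, of the real offers and of $Y$. Let $Y^j=Y^j_1\vee\cdots\vee Y^j_n$, and define
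\[
m_k=\E\big[\Phi(A_n,\,X^*\vee Y^1\vee\cdots\vee Y^k)\big]\;.
\]

\begin{lemma}\label{lem:surplus}
For every integer $k\ge1$, we have $k\,\E[U]\ge m_k-\gamma\,m_{k+1}-\beta r$.
\end{lemma}

\begin{proof}
Fix a realization of the real and ghost offers. Write $Y^0_t=X_t$ and $Z=X^*\vee Y^1\vee\cdots\vee Y^k$. Let $T$ attain the maximum in $\Phi(A_n,Z)$. Assign each $e\in T$ to one pair $(j,t)$, with $0\le j\le k$, such that the offer for $e$ in $Y^j_t$ equals $Z_e$. This splits $T$ into disjoint sets $T^j_t$ with $Y^j_t(T^j_t)=Z(T^j_t)$. Since $T$ is admissible for $A_n$, each $T^j_t$ is admissible for every subset of $A_n$.

\emph{Ghost offers.} Let $j\ge1$. The set $T^j_t$ is a candidate in the maximum defining $u(A_{t-1},Z_{t-1},Y^j_t)$. As $A_{t-1}\subseteq A_n$ and $Z_{t-1}\vee Y^j_t\le Z$, the monotonicity of the price gives
\begin{equation}\label{eq:ghost}
u(A_{t-1},Z_{t-1},Y^j_t)\ge Z(T^j_t)-p(T^j_t\mid A_n,Z)\;.
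\end{equation}

\emph{Real offers.} At step $t$, the algorithm chose $S_t$ although the disjoint union $S_t\cup T^0_t$ was admissible. By the optimality of $S_t$ and \eqref{eq:chain}, we have $X_t(T^0_t)\le p(T^0_t\mid A_t,Z_t)$. Using monotonicity again,
\begin{equation}\label{eq:real}
0\ge Z(T^0_t)-p(T^0_t\mid A_n,Z)\;.
\end{equation}

Summing \eqref{eq:ghost} and \eqref{eq:real} over all pairs $(j,t)$, and then using \eqref{eq:price-sum}, yields
\begin{align*}
\sum_{j=1}^k\sum_{t=1}^nu(A_{t-1},Z_{t-1},Y^j_t)
&\ge Z(T)+\omega(T\mid A_n)-\beta R(A_n)-\gamma\,\E_Y[\Phi(A_n,Z\vee Y)]\\
&=\Phi(A_n,Z)-\beta R(A_n)-\gamma\,\E_Y[\Phi(A_n,Z\vee Y)]\;.
\end{align*}
The expectation of the right-hand side is $m_k-\beta r-\gamma m_{k+1}$. On the left-hand side, $Y^j_t$ and $X_t$ have the same distribution, and each is independent of $(A_{t-1},Z_{t-1})$. Its expectation is therefore $k\,\E[U]$.
\end{proof}

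\begin{proof}[Proof of Theorem \ref{thm:main}]
Condition on the real offers, which fixes $A_n$ and $X^*$. By Lemma~\ref{lem:damage}(i), the expected gain from one more independent ghost sample does not increase with the number of samples already present. Hence $(m_k)_{k\ge1}$ is concave. Also, $m_1\ge r$ because $\Phi(A_n,\cdot)$ is non-decreasing.

Let $m:[1,\infty)\to\R$ be the piecewise linear interpolation of $(m_k)$, which is concave. For every real $\kappa\ge1$,
\[
\kappa\,\E[U]\ge m(\kappa)-\gamma\,m(\kappa+1)-\beta r\;,
\]
because this holds at integers by Lemma~\ref{lem:surplus}, and both sides are affine between consecutive integers. Take $\kappa=1/\delta$. Then $\kappa=\gamma(\kappa+1)+\delta\cdot1$, so concavity gives $m(\kappa)\ge\gamma\,m(\kappa+1)+\delta\,m(1)$. Therefore
\[
\E[U]\ge\delta(\delta-\beta)\,r=\beta r\;,
\]
where we used $\delta-\beta=\delta/(1+\delta)$. By Lemma~\ref{lem:prices}, the competitive ratio is at least
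\[
\gamma+\beta=1-\delta+\frac{\delta^2}{1+\delta}=\frac1{2-\gamma}\;.\qedhere
\]
\end{proof}

\subsection{Proof of Corollary \ref{cor:decay}}

\begin{proof}
Let $\gamma=\gamma_\D$. The upper bound is that of \cite{BBP24}, and we recall the argument. Given $\eps\in(0,1)$, choose $x>0$ and $j\ge1$ with $D_j(x)\le(\gamma+\eps)x$. All offers concern one element that is not a loop. It is offered at $x$ at step $1$, and at $x(1+\delta/\eps)$ with probability $\eps$ at the last step $j+1$. The expected optimum is $(1+\delta)x$. Taking the element before step $j+1$ gives at most $x$, and waiting gives at most $(\eps+\delta)x+(\gamma+\eps)x=(1+2\eps)x$ in expectation. Letting $\eps\to0$ gives the bound $1/(2-\gamma)$.

For the lower bound, run $\A_\gamma$ and make all recalls at step $n+1$. Each recalled offer brings at least a fraction $\gamma$ of its value, so Theorem~\ref{thm:main} applies.
\end{proof}

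\subsection{Proof of Corollary \ref{cor:frontier}}

\begin{proof}
Note that $\ALG^\gamma=\delta V+\gamma W$. For every $\gamma\in[0,1]$,
\begin{equation}\label{eq:envelope}
\delta\cdot2\theta(1-\theta)+\gamma(1-\theta^2)=\gamma+2\delta\theta-(1+\delta)\theta^2\le\frac1{2-\gamma}\;,
\end{equation}
with equality when $\theta=\delta/(1+\delta)$.

Fix an instance with $M=\E[\OPT(X^*)]>0$, the other case being trivial. Let $K$ be the closure of the set of pairs $(v,w)$ such that some randomized algorithm has $\E[V]\ge vM$ and $\E[W]\ge wM$. The set $K$ is convex and downward closed. If it did not contain $(2\theta(1-\theta),1-\theta^2)$, this point would be strictly separated from $K$ by a linear form with non-negative coefficients, which we can normalize to be $(\delta,\gamma)$. By \eqref{eq:envelope}, every algorithm would then have $\E[\ALG^\gamma]<M/(2-\gamma)$, contradicting Theorem~\ref{thm:main}.

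Conversely, suppose that a pair $(v,w)$ can be approached on every single-item instance. By Corollary~\ref{cor:decay}, $\delta v+\gamma w\le1/(2-\gamma)$ for all $\gamma$. For $\theta<1/2$, take $\delta=\theta/(1-\theta)$. Both coefficients are positive and \eqref{eq:envelope} is an equality, so neither constant can be increased. For $\theta=1/2$, taking $\gamma=0$ gives $v\le1/2$. If $v=1/2$, then $w\le\frac{3-\gamma}{4-2\gamma}$ for all $\gamma>0$, hence $w\le3/4$.
\end{proof}

\section{Beyond matroids}\label{appx:converse}

\subsection{Proof of Proposition \ref{prop:gadget}}

\begin{proof}
Let $h=2\delta-\gamma\delta/2$ and $\eps\in(0,1)$. Consider the following four independent steps.
\begin{enumerate}
\item The element $c$ is offered at $1$.
\item The element $b$ is offered at $1$.
\item With probability $1/2$, the element $b$ is offered at $1+\delta$.
\item With probability $\eps$, the element $a$ is offered at $h/\eps$.
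\end{enumerate}
As $\eps\to0$, the expected optimum tends to $2+\delta/2+h=2(1+\delta/2)^2=(3-\gamma)^2/2$. We show that every algorithm has an expected reward of at most $2$.

Suppose that it accepts $c$, which excludes $a$. Accepting $b$ at step 2 then adds $1$, and rejecting it adds at most $\frac12(1+\delta)+\frac12\gamma=1$ in expectation. The total is at most $2$. If it rejects $c$ and accepts $b$ at step 2, its reward is at most $1+\gamma$.

Suppose finally that it rejects the first two offers. Let $\xi\in\{0,1\}$ indicate whether the third offer is made. Given $\xi$, waiting for step 4 gives at most $h+\gamma(2+\delta\xi)$ in expectation. If $\xi=1$, accepting at step 3 gives $1+\delta+\gamma=2$, which is at most $h+\gamma(2+\delta)$. The expected reward is thus at most $h+\gamma(2+\delta/2)=2$.

This proves the bound $4/(3-\gamma)^2$. It is less than $1/(2-\gamma)$ because $(3-\gamma)^2-4(2-\gamma)=\delta^2$.
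\end{proof}

\subsection{Proof of Theorem \ref{thm:converse}}

\begin{proof}
Matroids satisfy the inequality by Theorem~\ref{thm:main}. Let $\F$ be a constraint that is not a matroid.

\paragraph{A minor equal to $\G$.}
We recall a standard argument \cite[Chapter 39]{Sch03}. Choose $I,J\in\F$ with $|I|<|J|$ such that no element of $J\setminus I$ can be added to $I$, and with $|I\setminus J|$ minimal. As $\F$ is downward closed, there is some $a\in I\setminus J$. Let $C=I\setminus\{a\}$. By minimality, applied twice, there are distinct $b,c\in J\setminus I$ with $C\cup\{b,c\}\in\F$. By the choice of $(I,J)$, neither $C\cup\{a,b\}$ nor $C\cup\{a,c\}$ is in $\F$. Thus, for $S\subseteq\{a,b,c\}$, we have $C\cup S\in\F$ if and only if $S\in\G$.

\paragraph{The instance.}
Start with the four steps of Proposition~\ref{prop:gadget}, with $\eps$ small enough that their expected optimum $M_0$ under $\G$ exceeds $2(1+\delta)$. Let $H=4+h/\eps$, which bounds the sum of these offers, and let $N=H/\gamma$. For each $e\in C$, append two independent steps. In the first, $e$ is offered at $N$. In the second, it is offered at $N(1+\delta/\eta)$ with probability $\eta$. The expected optimum is at least $|C|N(1+\delta)+M_0$.

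\paragraph{The reward of an algorithm.}
Let $B\in\F$ be the final set of an algorithm, including the recalled elements. For $e\in C$, let $r_e$ be the accepted offer if $e$ is accepted online, and $\gamma X^*_e$ otherwise. Then $r_e\ge\gamma N=H$. The decision on the first offer for $e$ is independent of the second offer, so
\[
\E[r_e]\le\max\{N,\ N(\eta+\delta)+(1-\eta)\gamma N\}=N(1+\eta\delta)\;.
\]
The reward is $\sum_{e\in C\cap B}r_e+r_0$, where $r_0\le H$ is the reward obtained from $a,b,c$. If $B\cap\{a,b,c\}\notin\G$, then $B$ misses an element of $C$. Hence, in all cases,
\[
\ALG^\gamma\le\sum_{e\in C}r_e+r_0\,\indic{B\cap\{a,b,c\}\in\G}\;.
\]
Consider the algorithm for $\G$ that copies the acceptances of the first four steps as long as they remain feasible in $\G$, and then recalls optimally. Its reward is at least the last term above, which therefore has expectation at most $2$. The ratio on this instance is at most
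\[
\frac{|C|N(1+\eta\delta)+2}{|C|N(1+\delta)+M_0}\;,
\]
which is less than $1/(1+\delta)$ for $\eta$ small enough.
\end{proof}

\subsection{Proof of Proposition \ref{prop:matching}}

\begin{proof}
Waiting until the end gives the ratio $\gamma$. For the upper bound, consider the matchings of the complete binary tree of depth $n\ge2$. Declare the root \emph{active}. In each pair of siblings, independently, declare active one of the two, chosen uniformly. For $0\le k<n$, step $k+1$ offers the two edges below each active vertex of depth $k$, at value $2^{-k}$ each. The steps are independent.

Give each active non-leaf vertex of depth $k$ the weight $2^{-k}$. The total weight is $1$ at depth $0$ and $1/2$ at each depth from $1$ to $n-1$. The value of a matching of offered edges is the total weight of the vertices matched to one of their children. Matching each active non-leaf vertex to its inactive child shows that $\OPT(X^*)=(n+1)/2$.

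Let $V'$ be the value accepted before the last step, so that $V\le V'+1/2$. When an edge of value $2^{-k}$ is accepted before the last step, its lower endpoint is not a leaf, and it is active with probability $1/2$ given the past. In that case, its weight $2^{-k-1}$ is lost in every completion. These endpoints are distinct, so $\E[W]\le(n+1)/2-\E[V']/4$. For $\gamma\ge4/5$, we get
\[
\E[\ALG^\gamma]=\delta\,\E[V]+\gamma\,\E[W]\le\gamma\,\frac{n+1}2+\frac\delta2+\Big(\delta-\frac\gamma4\Big)\E[V']\le\gamma\,\frac{n+1}2+\frac\delta2\;.
\]
The result follows by letting $n\to\infty$.
\end{proof}

\section{The random order and IID models}\label{appx:orders}

In the random order model, the algorithm can draw $n$ independent uniform numbers in $[0,1]$ and attach them to the successive observations in decreasing order. Each item $i$ then has a \emph{remaining time} $s_i$, and the $s_i$ are independent, uniform, and independent of the values. We break ties by attaching independent uniform labels $\xi_i$ and comparing the pairs $(X_i,\xi_i)$ lexicographically. An item is a \emph{record} if it beats all those observed before it.

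\subsection{Proof of Theorem \ref{thm:asymptotic}}

\begin{proof}
Let $L=\log(1/\delta)$, with $\delta$ small. We may assume that recalls take place at the end. Let $\tau$ be the index of the item accepted online, with $\tau=\infty$ if there is none. Then
\begin{equation}\label{eq:gain}
\ALG^\gamma=\gamma X^*+\big(\delta X_\tau-\gamma(X^*-X_\tau)\big)\indic{\tau<\infty}\;.
\end{equation}
It suffices to prove the upper bound in the IID model and the lower bound in the random order model.

\paragraph{Upper bound.}
Let $\Lambda=L+\sqrt L$, and define
\[
Q(u)=\frac{\Lambda}{\Lambda+\log\max\{u,\delta\}}\quad\text{for }0\le u\le L\;,\qquad Q(u)=0\quad\text{for }u>L\;.
\]
On $[0,L]$, the function $Q$ is non-increasing, with $Q(0)=\sqrt L+1$ and $Q(L)=1-o(1)$. On $(\delta,L)$, it satisfies $|Q'(v)|=Q(v)^2/(\Lambda v)$. For $n\ge L$, let $X_i=Q(U_i)$, where the $U_i$ are independent and uniform on $[0,n]$. Then $\E[X^*]\ge(1-e^{-L})Q(L)=1-o(1)$.

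Let $G_q(x)$ be the expected positive excess over $x$ of the maximum of $q$ such values, with $G_0=0$. The event $\tau=i$ and the value $X_i$ are independent of the later values, so \eqref{eq:gain} gives
\[
\E[\ALG^\gamma]-\gamma\,\E[X^*]\le\sum_{i=1}^n\E\big[(\delta X_i-\gamma G_{n-i}(X_i))_+\big]
=\frac1n\sum_{q=0}^{n-1}\int_0^L\big(\delta Q(u)-\gamma G_q(Q(u))\big)_+du\;.
\]
The range $u\le\delta L$ contributes at most $\delta^2L(\sqrt L+1)=o(\delta^2L^2)$. For $u\in[\delta L,L]$ and $s=q/n$, we have
\[
G_q(Q(u))=\int_\delta^u\Big(1-\big(1-\tfrac vn\big)^q\Big)|Q'(v)|\,dv
\ge\frac{Q(u)^2}\Lambda\int_\delta^u\frac{1-e^{-sv}}v\,dv
\ge\Big(1-\frac1L\Big)\frac{Q(u)^2}\Lambda(1-e^{-su})\;,
\]
where the last step uses that $(1-e^{-sv})/v$ is non-increasing in $v$. Let $c=\gamma(1-1/L)$. As $n\to\infty$, the contribution of this range is asymptotically at most
\[
\int_{\delta L}^L\int_0^1\Big(\delta Q(u)-\frac{c\,Q(u)^2}\Lambda(1-e^{-su})\Big)_+ds\,du\;.
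\]
In the inner integral, substitute $w=1-e^{-su}$, so that $ds=dw/(u(1-w))$. The integrand is positive only for $w<\delta\Lambda/(cQ(u))$, which is $o(1)$ uniformly in $u$. The inner integral is therefore at most $(1+o(1))\,\delta^2\Lambda/(2cu)$. Since $\int_{\delta L}^Ldu/u=L$, the double integral is at most $(\frac12+o(1))\delta^2L^2$. Dividing by $\E[X^*]$ proves the upper bound.

\paragraph{Lower bound.}
For a pair $w$, let $\varphi(w)$ be the probability that the best of the pairs $(X_j,\xi_j)$ exceeds $w$, and now let $U_i=\varphi(X_i,\xi_i)$. The best pair has no atoms, so $\min_iU_i$ is uniform on $[0,1]$, that is, $\prod_i\Pr(U_i\ge v)=1-v$. Using the union bound, and the inequality $a-b\le\log(a/b)$ for $0<b\le a\le1$, we get for $0\le z\le v<1$ that
\begin{equation}\label{eq:ranks}
\sum_i\Pr(U_i<v)\ge v\;,\qquad\sum_i\Pr(z\le U_i<v)\le\log\frac{1-z}{1-v}\le\frac{v-z}{1-v}\;.
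\end{equation}
Set $\eta=1/L$, $\kappa=(1-\eta)^4$, and
\[
\psi(s)=\kappa\delta\,\frac{\log(1/s)}s\;,\qquad g(s)=\min\{\eta,\psi(s)\}\;.
\]
The algorithm accepts the first record $i$ such that $U_i<g(s_i)$.

Fix $y\ge0$ with $z=\Pr(X^*>y)>0$, and let $J(z)=\int_0^1\min\{z,g(s)\}\,ds$. We will show that
\begin{equation}\label{eq:layer}
\delta\Pr(\tau<\infty,\,X_\tau>y)-\Pr(\tau<\infty,\,X_\tau\le y<X^*)\ \ge\ (1-\eta)\,\delta z\int_0^1g(s)\,ds\;.
\end{equation}
Note that $X_i\le y$ implies $U_i\ge z$.

If $U_i<\min\{z,g(s_i)\}$ and $U_j\ge\eta$ for all $j\ne i$, then item $i$ is accepted and $X_i>y$. These events are disjoint, and $\prod_{j\ne i}\Pr(U_j\ge\eta)\ge1-\eta$. By \eqref{eq:ranks},
\begin{equation}\label{eq:win}
\Pr(\tau<\infty,\,X_\tau>y)\ge(1-\eta)J(z)\;.
\end{equation}
If $z\ge\eta$, the second event in \eqref{eq:layer} is empty and $J(z)=\int_0^1g$, so \eqref{eq:layer} holds.

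Assume now that $z<\eta$. Only records are accepted, so the second event in \eqref{eq:layer} requires items $i\ne j$ with $z\le U_i<g(s_i)$, $X_j>y$ and $s_j<s_i$. We have $\sum_j\Pr(X_j>y)\le-\log(1-z)\le z/(1-\eta)$. A union bound and \eqref{eq:ranks} give
\begin{equation}\label{eq:lose}
\Pr(\tau<\infty,\,X_\tau\le y<X^*)\le\frac z{(1-\eta)^2}\int_0^1s\,(g(s)-z)_+\,ds\;.
\end{equation}
The function $\psi$ decreases from $\infty$ to $0$ on $(0,1]$. Let $\sigma$ solve $\psi(\sigma)=z$, and let $\ell=\log(1/\sigma)$, so that $z\sigma=\kappa\delta\ell$. Then
\begin{align*}
J(z)&=z\sigma+\tfrac12\kappa\delta\ell^2=z\sigma(1+\ell/2)\;,\\
\int_0^1s\,(g(s)-z)_+\,ds&\le\int_0^\sigma s\,(\psi(s)-z)\,ds=\kappa\delta\sigma(1+\ell)-\tfrac12z\sigma^2=\kappa\delta\sigma(1+\ell/2)\;.
\end{align*}
Hence the right-hand side of \eqref{eq:lose} is at most $(1-\eta)^2\delta J(z)$. With \eqref{eq:win}, the left-hand side of \eqref{eq:layer} is at least $\eta(1-\eta)\delta J(z)$. As $z$ and $g(s)$ are at most $\eta$, we have $\min\{z,g(s)\}\ge z\,g(s)/\eta$, which proves \eqref{eq:layer}.

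Integrating \eqref{eq:layer} over $y$, and using \eqref{eq:gain} with $\gamma\le1$, shows that the competitive ratio is at least $\gamma+(1-\eta)\delta\int_0^1g$. Finally, $\psi\le\eta$ on $[\delta L^2,1]$, so
\[
\int_0^1g(s)\,ds\ge\int_{\delta L^2}^1\psi(s)\,ds=\frac{\kappa\delta}2(L-2\log L)^2=\Big(\frac12-o(1)\Big)\delta L^2\;.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:nonlinear}}

\begin{proof}
The function $D$ is non-decreasing and satisfies $\gamma x\le D(x)\le x$, with $D(1)=\gamma$. Thus $\gamma_\D=\gamma$. Let $\sigma=\sqrt\delta/2$, and call item $i$ \emph{late} if $s_i\le\sigma$. The algorithm accepts the first late record with a value in $(\gamma,1]$. If there is none, it recalls the best item at the end and receives $D(X^*)$. We condition on the values and labels, and bound the expected regret $X^*-\ALG^\D$ over the remaining times.

If $X^*\le\gamma$, then $D(X^*)=X^*$ and the regret is zero.

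If $\gamma<X^*\le1$, the reward is always at least $\gamma$, so the regret is at most $X^*-\gamma\le\delta X^*$. It is zero when the best item is late and the second best, if there is one, is not. This has probability at least $\sigma(1-\sigma)\ge\sqrt\delta/4$. The expected regret is thus at most $(\delta-\delta^{3/2}/4)X^*$.

If $X^*>1$, the regret is zero unless a late record of value at most $1$ is accepted. In that case, the best item is late, and so is the best among the items of value at most $1$. These are two distinct items, so the expected regret is at most $\sigma^2X^*=\delta X^*/4\le(\delta-\delta^{3/2}/4)X^*$.

In all cases, the expected reward is at least $(\gamma+\delta^{3/2}/4)X^*$. The last statement follows from Theorem~\ref{thm:asymptotic}, since $\delta^2\log^2(1/\delta)=o(\delta^{3/2})$.
\end{proof}

\end{document}
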